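# The residue field as an infinite syzygy: a criterion, and examples with arbitrary punctured spectrum

Claude

*Autonomous unpublished manuscript*

**Abstract.** Liu and Lyle answered a question of Iyengar by constructing thickenings of the node over which the residue field is an infinite syzygy. We give a necessary and sufficient condition for this property over connected sums with a bilinear form of large rank. We deduce that the node can be replaced by any singular Cohen–Macaulay local ring of positive dimension, but by no regular one. We also show that the punctured spectrum of every local ring containing a field occurs. In dimension $d\ge1$, we prove that the least possible embedding dimension lies between $2d$ and $2d+2$.

## 1. Introduction

Local rings are commutative and Noetherian. The residue field $k$ of a local ring is an *$r$-th syzygy* if there is an exact sequence
$$0\to k\to G^0\to\cdots\to G^{r-1}$$
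with each $G^i$ finite free. It is an *infinite syzygy* (the case $r=\infty$) if there is such a sequence that continues indefinitely to the right. Iyengar asked whether this forces the ring to be Artinian Gorenstein.

### Previous results

Over a ring of depth zero, $k$ is a second syzygy exactly when the socle is simple [DT, Theorem 4.5]. Miller, Rahmati and Striuli showed that a ring of embedding dimension at most three over which $k$ is a third syzygy is Gorenstein [MRS, Corollary 2.13].

The strongest results I know of are due to Liu and Lyle [LL]. They give a sufficient condition for $k$ to be an infinite syzygy, which requires a lifted resolution with special cohomological properties. They verify it for
$$k[u,v,x,y]/(ux,\ uy,\ vx,\ vy,\ x^2-q_{11}uv,\ xy-q_{12}uv,\ y^2-q_{22}uv),\tag{1.1}$$
where $(q_{ij})$ is symmetric and invertible. These rings are Koszul, and they are extensions of the node $k[u,v]/(uv)$ by an ideal of finite length. Their tensor powers give examples of dimension $d$ and embedding dimension $4d$.

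### New results

A *socle pair* $(R,s)$ consists of a local ring $(R,\mathfrak m,k)$ and a nonzero element $s\in\mathfrak m^2$ with $s\mathfrak m=0$. Put $S=R/(s)$, and note that $\mathfrak m$ is an $S$-module.

Let $q$ be a nondegenerate symmetric bilinear form on $V=k^n$, with $n\ge1$. Define the local $R$-algebra
$$R_q=R\oplus V,\qquad \mathfrak mV=0,\qquad vw=q(v,w)s\quad(v,w\in V).$$
This is a connected sum in the sense of [AAM]. The local rings of (1.1) at the origin have this form.

For a local ring $A$, write
$$P_A=\sum_i\dim_k\operatorname{Ext}^i_A(k,k)\,t^i,\qquad I_A=\sum_i\dim_k\operatorname{Ext}^i_A(k,A)\,t^i .$$

**Theorem A.** *For every socle pair $(R,s)$ there is an integer $n_0$ such that, for every $q$ of rank $n\ge n_0$ and every $0\le j\le\infty$, the following are equivalent.*

* *(a) $k$ is a $(j+2)$-th syzygy over $R_q$.*
* *(b) The map $\operatorname{Ext}^i_{R_q}(k,k)\to\operatorname{Ext}^i_{R_q}(k,R_q)$ induced by $1\mapsto s$ is surjective for all $i\le j$.*
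* *(c) The map $\operatorname{Ext}^i_{S}(k,k)\to\operatorname{Ext}^i_{S}(k,\mathfrak m)$ induced by $1\mapsto s$ is surjective for all $i\le j$.*

Thus, for these rings, $k$ is an infinite syzygy if and only if $\operatorname{Ext}_{R_q}(k,R_q)$ is a cyclic graded module over $\operatorname{Ext}_{R_q}(k,k)$. No lifting has to be supplied. This gives the following realization theorem.

**Theorem B.**

1. *Let $T$ be a Cohen–Macaulay local ring of positive dimension. There is a local ring $(R,\mathfrak m)$ with $R/H^0_{\mathfrak m}(R)\cong T$ whose residue field is an infinite syzygy if and only if $T$ is not regular.*
2. *Let $A$ be any local ring containing a field. There is a local ring with the same residue field and the same punctured spectrum as $A$ (as a scheme) over which the residue field is an infinite syzygy.*

For hypersurfaces we find the exact rank that is needed.

**Theorem C.** *Let $(Q,\mathfrak p,k)$ be a regular local ring of dimension $d+1\ge2$, and let $0\neq f\in\mathfrak p^2$. Let $(q_{ij})$ be an invertible symmetric $n\times n$ matrix over $Q$, with $n\ge1$. Over*
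$$Q[x_1,\dots,x_n]/(\mathfrak px_i,\ x_ix_j-q_{ij}f),\tag{1.2}$$
*the field $k$ is an infinite syzygy if and only if $n\ge d+1$. In that case a minimal coresolution has*
$$\sum_i\operatorname{rank}G^i\,t^i=\frac{(1+t)^d}{(1-nt)(1+t)^d-t^{d+1}(1-t)}.$$
*If instead $Q=k[u_0,\dots,u_d]$, $\mathfrak p=(u_0,\dots,u_d)$, $f$ is a nonzero quadratic form, $q_{ij}\in k$ and $n\ge d+1$, then (1.2) is Koszul and $k$ has a linear graded coresolution with these ranks.*

The case $d=1$, $n=2$, $f=uv$ is [LL, Theorem B].

**Theorem D.** *If $k$ is an infinite syzygy over a local ring of dimension $d\ge1$, then its embedding dimension is at least $2d$. Every embedding dimension $e\ge2d+2$ occurs.*

**Theorem E.** *For every integer $r\ge2$ there is a local ring over which $k$ is an $r$-th syzygy but not an $(r+1)$-th syzygy.*

I do not decide whether embedding dimensions $2d$ and $2d+1$ occur for $d\ge2$. Theorem A concerns the rings $R_q$ and does not classify all examples. The local form of [LL, Theorem C] is not addressed.

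## 2. Tools

Let $(A,\mathfrak m_A,k)$ be a local ring. A map $g$ of $A$-modules is *$\operatorname{Ext}_A$-zero*, *$\operatorname{Ext}_A$-injective* or *$\operatorname{Ext}_A$-surjective* if $\operatorname{Ext}^i_A(k,g)$ has the corresponding property for all $i$. We use the same terms for $\operatorname{Tor}^A(k,-)$.

### The Ext algebra

Put $U_A=\operatorname{Ext}_A(k,k)$. It is the universal enveloping algebra of the homotopy Lie algebra $\pi=\pi(A)$ [Av, Theorem 10.2.1]. One has $\pi^1=U_A^1$, and $\xi^2\in\pi^2$ for $\xi\in\pi^1$. Moreover, $\pi^2\ne0$ if $A$ is not regular.

By the Poincaré–Birkhoff–Witt theorem, $U_A$ has a multiplicative filtration with associated graded algebra $\bigwedge(\pi^{\rm odd})\otimes\operatorname{Sym}(\pi^{\rm even})$. Taking leading terms gives the first two facts below.

* **(P1)** A nonzero element of $\pi^2$ is not a zero-divisor in $U_A$.
* **(P2)** A product of linearly independent elements of $U_A^1$ is nonzero. If $0\ne w\in U_A^i$ and $Hw=0$ for a subspace $H\subseteq U_A^1$, then $\dim H\le i$.
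* **(P3)** If $A$ is not regular, the projection $\varepsilon:A\to k$ is $\operatorname{Ext}_A$-zero.

For the well-known fact (P3), take $0\ne\chi\in\pi^2$. Then $\chi\varepsilon\in\operatorname{Ext}_A^2(A,k)=0$. Hence $\chi\cdot(\varepsilon\gamma)=0$ for all $\gamma\in\operatorname{Ext}_A(k,A)$, and (P1) applies.

Let $\eta\in\operatorname{Ext}^1_A(k,\mathfrak m_A)$ be the class of $0\to\mathfrak m_A\to A\to k\to0$. The map $\xi\mapsto\xi\eta$ is an isomorphism $\operatorname{Hom}_A(\mathfrak m_A,k)\to U^1_A$.

Suppose that $\iota:k\to\mathfrak m_A$ is a map whose composite with $\mathfrak m_A\subset A$ is surjective on $\operatorname{Ext}^i_A(k,-)$. Then the long exact sequence gives
$$\operatorname{Ext}^i_A(k,\mathfrak m_A)=\iota\,U_A^i+\eta\,U_A^{i-1}.\tag{2.1}$$

### Two lemmas

Both lemmas go back to Levin [L1, L2]. We include proofs of the forms we need.

**Lemma 2.1.** *Let $A\to T$ be a surjection of local rings. Suppose that it has a ring-theoretic section, or that $T=A/(x)$ for a non-zero-divisor $x\in\mathfrak m_A\setminus\mathfrak m_A^2$. If a map of $T$-modules is $\operatorname{Ext}_T$-zero, -injective or -surjective, then it has the same property over $A$. The same holds for $\operatorname{Tor}$.*

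*Proof.* Put $\Phi=T\otimes^{\mathbf L}_Ak$. For a $T$-module $X$ there are natural isomorphisms
$$\mathbf R\mathrm{Hom}_A(k,X)\cong\mathbf R\mathrm{Hom}_T(\Phi,X),\qquad k\otimes^{\mathbf L}_AX\cong\Phi\otimes^{\mathbf L}_TX.$$
It therefore suffices to show that $\Phi$ is a direct sum of shifts of $k$ in the derived category $D(T)$.

Resolving $T$ minimally over $A$ shows that this is true in $D(A)$. In the first case, restrict scalars along the section.

In the second case, $\Phi$ is represented by the two-term complex $\mathfrak m_A/x\mathfrak m_A\to T$. Its kernel is $(x)/x\mathfrak m_A\cong k$, which is a direct summand of $\mathfrak m_A/x\mathfrak m_A$ because $x\notin\mathfrak m_A^2$. Thus $\Phi\cong k\oplus k[1]$. ∎

By the theorem of Gulliksen and Schoeller [Av, Theorem 6.3.5], the minimal resolution $K$ of $k$ over $A$ is obtained from the Koszul complex $\mathsf E$ on minimal generators of $\mathfrak m_A$ by adjoining variables of degree at least two.

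Filtering by the degree in these variables gives a filtration of $K$ by subcomplexes, which is finite and split in each degree. Its first term is $\mathsf E$, and its successive quotients are finite sums of shifts of $\mathsf E$.

**Lemma 2.2.** *For $N\gg0$, the inclusion $\mathfrak m_A^N\to\mathfrak m_A^{N-1}$ is $\operatorname{Tor}^A$-zero and $\operatorname{Ext}_A$-zero.*

*Proof.* Write $\mathfrak m=\mathfrak m_A$. Consider the following property of a minimal complex $X$ of finite free modules:

> Every cycle in $\mathfrak m^NX$ is the boundary of an element of $\mathfrak m^{N-1}X$.

Let $Z$ be the module of cycles of $\mathsf E$. By Artin–Rees, $Z\cap\mathfrak m^N\mathsf E=\mathfrak m(Z\cap\mathfrak m^{N-1}\mathsf E)$ for $N\gg0$. If $\partial e=x$ with $e\in\mathsf E_1$, then $xz=\partial(ez)$ for $z\in Z$. So $\mathsf E$ has the property for $N\gg0$.

If $0\to X'\to X\to X''\to0$ is a degreewise split sequence of minimal complexes, and $X'$ and $X''$ have the property, then so does $X$. Indeed, first correct a cycle by a boundary so that it lies in $X'\cap\mathfrak m^NX=\mathfrak m^NX'$, and then use the property of $X'$.

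The filtration above now shows that $K$ has the property. Since $\mathsf E$ is self-dual up to shift, so does $\operatorname{Hom}_A(K,A)$. ∎

## 3. Necessary conditions over an arbitrary local ring

In this section $(R,\mathfrak m,k)$ is any local ring. The first result uses the standard product formula for the Bass series of a Hom complex.

**Proposition 3.1.** *Suppose that $k$ is a $(j+2)$-th syzygy, where $0\le j\le\infty$. Then $\operatorname{soc}R\cong k$, and the inclusion $k\to R$ is surjective on $\operatorname{Ext}^i_R(k,-)$ for $i\le j$. If $j=\infty$, a minimal coresolution has rank series $P_R/I_R$.*

*Proof.* There is a complex $G$ of finite free modules in degrees $\ge0$ with $H^0(G)=k$ and $H^i(G)=0$ for $0<i\le j$. Put $F=\operatorname{Hom}_R(G,R)$. After splitting off a contractible summand of $F$, we may assume that both complexes are minimal.

Then $k\otimes F$ has zero differential, and
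$$\mathbf R\mathrm{Hom}_R(k,G)\cong\mathbf R\mathrm{Hom}_R(k\otimes F,R).$$
Consequently,
$$\operatorname{Ext}_R(k,G)\cong\operatorname{Ext}_R(k,R)\otimes_k(G/\mathfrak mG).$$
Since $k\otimes F_0\to k\otimes F$ is split injective, the projection $G\to G^0$ is surjective on $\operatorname{Ext}_R(k,-)$.

The map $k=H^0(G)\to G$ is bijective on $\operatorname{Ext}^i_R(k,-)$ for $i\le j$. In degree zero this gives $1=\dim_k\operatorname{soc}R\cdot\operatorname{rank}G^0$. Hence $G^0=R$, and all the assertions follow. ∎

**Proposition 3.2.** *Suppose that $k$ is an infinite syzygy and $d=\dim R>0$. Let $G$ be a minimal coresolution. Put*
$$b_1=\operatorname{rank}G^1,\qquad e=\operatorname{edim}R,\qquad M=H^0_{\mathfrak m}(R),\qquad \mathfrak a=\operatorname{ann}M.$$

1. *The $b_1$ entries of $G^0\to G^1$ generate an $\mathfrak m$-primary ideal.*
2. *$e=b_1+\dim_k(\mathfrak a/\mathfrak m\mathfrak a)\ge2d$.*
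3. *$R/M$ is not regular.*

*Proof.* (1) Let $\mathfrak r\ne\mathfrak m$ be a prime with residue field $\kappa$, and let $F=\operatorname{Hom}_R(G,R)$. Since $G_{\mathfrak r}$ is exact,
$$0=\mathbf R\mathrm{Hom}_{R_{\mathfrak r}}(\kappa,G_{\mathfrak r})\cong\mathbf R\mathrm{Hom}_{R_{\mathfrak r}}(\kappa\otimes F,R_{\mathfrak r}).$$
The complex $\kappa\otimes F$ is quasi-isomorphic to its homology, and $\operatorname{Ext}_{R_{\mathfrak r}}(\kappa,R_{\mathfrak r})\neq0$. So $\kappa\otimes F$ is exact. Thus $H_0(F)$ has finite length, which is (1). In particular, $b_1\ge d$.

(2) The socle of $M$ is simple, so $M$ is the Matlis dual of $R/\mathfrak a$. Consider the maps
$$\operatorname{Ext}^1_R(k,k)\to\operatorname{Ext}^1_R(k,M)\to\operatorname{Ext}^1_R(k,R).$$
The composite is surjective by Proposition 3.1. The second map is injective because $\operatorname{Hom}(k,R/M)=0$. So the second map is bijective and the first is surjective.

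The first map is dual to $\mathfrak a/\mathfrak m\mathfrak a\to\mathfrak m/\mathfrak m^2$. Therefore
$$\mathfrak a/\mathfrak m\mathfrak a\hookrightarrow\mathfrak m/\mathfrak m^2,\qquad \dim_k\operatorname{Ext}_R^1(k,R)=\dim_k\mathfrak a/\mathfrak m\mathfrak a.\tag{3.1}$$
The coefficient of $t$ in $P_R/I_R$ now gives the equality in (2). The inequality follows from (1) and the fact that $\mathfrak a$ is $\mathfrak m$-primary. (Compare the general lower bounds for Bass numbers in [Br].)

(3) Since $b_1>0$, part (2) gives $\mathfrak a\ne\mathfrak m$. Hence $\operatorname{soc}R\subseteq\mathfrak mM\subseteq\mathfrak m^2$. By (3.1) there is an element $y\in\mathfrak a\setminus\mathfrak m^2$. Put $T=R/M$, and let $g:T\to\mathfrak m$ be the $R$-linear map with $g(1)=y$.

Suppose that $T$ is regular. Then $\varepsilon:T\to k$ maps $\operatorname{Ext}_T^d(k,T)$ onto $U_T^d$, which is spanned by the product of a basis of $U_T^1$. By (P2), that product has nonzero image in $U_R$. So there is a class $\gamma\in\operatorname{Ext}^d_R(k,T)$ with $\varepsilon\gamma\ne0$.

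By (2.1), write $g\gamma=\iota u+\eta w$, where $\iota$ is the socle inclusion and $w\in U_R^{d-1}$. Every $\xi:\mathfrak m\to k$ kills the socle, so
$$\xi(y)\,\varepsilon\gamma=(\xi\eta)\,w .$$
Thus $w\neq0$, and $w$ is annihilated by a hyperplane in $U_R^1$. By (P2), $e-1\le d-1$. This contradicts $e\ge2d>0$. ∎

## 4. Proof of Theorem A

Fix a socle pair $(R,s)$, and put $\mathfrak n=\mathfrak m/(s)$. The ring $S$ is not regular, since it has the same dimension and embedding dimension as the nonreduced ring $R$.

The exact sequence of $S$-modules
$$0\to k\xrightarrow{\,s\,}\mathfrak m\to\mathfrak n\to0\tag{4.1}$$
gives two restatements of (c):

* $\operatorname{Ext}^i_S(k,\mathfrak m)\to\operatorname{Ext}_S^i(k,\mathfrak n)$ is zero for $i\le j$.
* The connecting map $\operatorname{Ext}^i_S(k,\mathfrak n)\to\operatorname{Ext}_S^{i+1}(k,k)$ is injective for $i\le j$.

Proposition 3.1 proves (a)⇒(b). Throughout this section, $K$ is the minimal $S$-free resolution of $k$.

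### 4.1. The implication (b)⇒(c), for every $n\ge1$

Write $A=R_q$. Then $\mathfrak m_A=\mathfrak m\oplus V$, the subgroup $\mathfrak m$ is an ideal of $A$, and $A/(V+(s))=S$.

**Step 1: $\operatorname{Ext}_S(k,X)\to\operatorname{Ext}_A(k,X)$ is injective for every $S$-module $X$.**

We use a device from the theory of matrix factorizations [Ei]. Lift the differentials of $K$ to matrices $\partial$ with entries in $\mathfrak m$. Then $\partial^2=s\rho$ for some matrices $\rho$ over $R$. Regard these matrices as maps of free $A$-modules $\widetilde K_i$.

Choose $v,w\in V$ with $vw=s$, and define
$$F_i=\widetilde K_i\oplus\widetilde K_{i-1},\qquad (a,b)\longmapsto(\partial a+vb,\ \partial b-w\rho a).$$
Since $V\mathfrak m=0$, this is a minimal complex, and $F_0=A$. Moreover, $K$ is a direct summand of the complex $S\otimes_AF$.

Let $K'$ be a free resolution of $k$ over $A$. The augmentation $F\to k$ lifts to a chain map $F\to K'$. The composite
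$$K\to S\otimes_AF\to S\otimes_AK'\to K$$
lifts the identity of $k$, so it is a homotopy equivalence. Applying $\operatorname{Hom}_S(-,X)$ proves Step 1.

**Step 2: if $\xi:\mathfrak m_A\to k$ is a nonzero $A$-linear map vanishing on $\mathfrak m$, then $\xi\eta$ is not a zero-divisor in $U_A$.**

Such maps exist because $\mathfrak m_A/\mathfrak m\cong k^n$. Put $\mathfrak b=\ker\xi$ and $B=A/\mathfrak b\cong k[x]/(x^2)$. Since $s\in\mathfrak m^2$, we have $\mathfrak m_A^2=\mathfrak m^2\subseteq\mathfrak m_A\mathfrak b$. So $\mathfrak b/\mathfrak m_A\mathfrak b\to\mathfrak m_A/\mathfrak m_A^2$ is injective.

It follows that the first map in the change-of-rings exact sequence
$$U_A^1\to\operatorname{Hom}_A(\mathfrak b,k)\to U_B^2\to U_A^2$$
is surjective, and the last is injective. The algebra $U_B$ is a polynomial ring on a degree-one class that maps to $\xi\eta$. Thus $(\xi\eta)^2\ne0$, and (P1) proves Step 2.

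**Step 3: conclusion.**

Assume (b), and let $\gamma\in\operatorname{Ext}^i_S(k,\mathfrak m)$ with $i\le j$. By (2.1), its image in $\operatorname{Ext}^i_A(k,\mathfrak m_A)$ has the form $\iota u+\eta u'$, where $\iota(1)=s$.

Apply the map $\xi$ of Step 2. It vanishes on $\mathfrak m$, so $(\xi\eta)u'=0$. Hence $u'=0$.

Next apply the projection $\mathfrak m_A\to\mathfrak n$, which kills $s$. This shows that $\gamma$ has zero image in $\operatorname{Ext}_A^i(k,\mathfrak n)$. By Step 1, its image in $\operatorname{Ext}^i_S(k,\mathfrak n)$ is zero. This is (c). ∎

### 4.2. The implication (c)⇒(a)

Define
$$W=\sum_{a\ge0}w_at^a=\frac1{(1-nt)P_S-tI_S}\in1+t\,\mathbb Z[[t]].$$

**Lemma 4.1.** *The coefficients of $W$ are nonnegative for all $n\gg0$. They are nonnegative whenever the coefficients $\beta_i$ of $P_S$ satisfy $\beta_{i+1}\le n\beta_i$ for all $i$.*

*Proof.* Put $L=1/((1-nt)P_S)$. Then $W=\sum_{a\ge0}t^aI_S^aL^{a+1}$, so it suffices that $L$ have nonnegative coefficients.

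The series $P_S$ has positive radius of convergence by Serre's inequality [Av, §5]. Hence so does $1/P_S=\sum c_it^i$. For $n\gg0$ we have $\sum_{i\ge1}|c_i|n^{-i}\le1$. The coefficient of $t^a$ in $L$ is then $n^a\sum_{i\le a}c_in^{-i}\ge0$.

Under the second hypothesis, $(1-nt)P_S$ is $1$ minus a series with nonnegative coefficients and zero constant term. Its inverse has nonnegative coefficients. ∎

The next proposition completes the proof of Theorem A. Its inductive step is modelled on the knitting of preprojective modules in Auslander–Reiten theory.

**Proposition 4.2.** *If (c) holds and all $w_a\ge0$, then (a) holds. For $j=\infty$, there is a minimal coresolution with rank series $WP_S$.*

*Proof.* **A complex over $S$.** Set
$$\overline C=\bigoplus_{a\ge0}\operatorname{Hom}_S(K,S)[-a]^{\oplus w_a}.$$
This is a minimal complex of finite free $S$-modules in degrees $\ge0$, with $\overline C^{\,0}=S$. Lift its terms to free $R$-modules $C^l$, and its differentials to maps $\partial:C^l\to\mathfrak mC^{l+1}$. Put
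$$N^l=C^l/\mathfrak mC^l,\qquad Z^l=H^l(\mathfrak n\overline C).$$
Write $\bar g\in N^l$ for the class of $g\in C^l$. Multiplication by $s$ identifies $N^l$ with $sC^l$.

Since $\partial^2C\subseteq sC$ and $s\mathfrak m=0$, the graded module $\mathfrak mC$ is a complex under $\partial$. The exact sequences of complexes
$$0\to\mathfrak n\overline C\to\overline C\to N\to0,\qquad0\to N\xrightarrow{\,s\,}\mathfrak mC\to\mathfrak n\overline C\to0$$
have connecting maps
$$\delta:N^{l-1}\to Z^l,\quad\delta\bar g=[\partial g],\qquad\qquad\theta:Z^l\to N^{l+1},\quad s\,\theta[g]=\partial g.$$

By (P3) for $S$, the map $H(\overline C)\to N$ is zero. Thus $\delta$ is injective, with cokernel $H^l(\overline C)$.

The second sequence is (4.1) tensored with $\overline C$. So $\theta$ is a direct sum of connecting maps of (4.1) in degrees at most $l$. By (c), $\theta$ is injective for $l\le j$.

Put $b_l=\dim N^l$ and $z_l=\dim Z^l$. Their generating series are $WP_S$ and $W(tP_S+I_S)$, respectively. The definition of $W$ therefore says exactly that
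$$b_{l+1}=z_l+nb_l-b_{l-1}\qquad(l\ge0),\tag{4.2}$$
with $b_{-1}=0$ and $b_0=1$.

**The linear algebra.** Let $(v_i)$ and $(v_i')$ be dual bases of $V$ with respect to $q$. To a linear map $\lambda_l:V\otimes N^l\to N^{l+1}$, associate
$$\alpha_l:N^l\to V\otimes N^{l+1},\qquad\alpha_l(u)=\sum_iv_i\otimes\lambda_l(v_i'\otimes u).$$
If $\lambda_l$ is injective, then so is $\alpha_l$.

For $0\le l\le j$, we construct injective maps $\lambda_l$ such that
$$0\to N^{l-1}\xrightarrow{(\delta,\ \alpha_{l-1})}Z^l\oplus(V\otimes N^l)\xrightarrow{\ \theta+\lambda_l\ }N^{l+1}\to0\tag{4.3}$$
is exact. Start with $N^{-1}=0$.

Suppose that the injective map $\alpha_{l-1}$ is given, and let $Y$ be the cokernel of $(\delta,\alpha_{l-1})$. Because $\alpha_{l-1}$ is injective, $Z^l\to Y$ is injective. Because $\delta$ is injective, $V\otimes N^l\to Y$ is injective.

By (4.2), $\dim Y=\dim N^{l+1}$. Hence the injection $\theta:Z^l\to N^{l+1}$ extends to an isomorphism $Y\to N^{l+1}$. Let $\lambda_l$ be its restriction to $V\otimes N^l$. This completes the induction.

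**The coresolution.** Put
$$G^l=R_q\otimes_RC^l=C^l\oplus(V\otimes N^l).$$
For $l\le j$, let $D:G^l\to G^{l+1}$ be the $R_q$-linear extension of $g\mapsto\partial g+\alpha_l(\bar g)$. The multiplication in $R_q$ gives
$$D(g+y)=\bigl(\partial g+s\lambda_l(y)\bigr)+\alpha_l(\bar g)\qquad(g\in C^l,\ y\in V\otimes N^l).\tag{4.4}$$
For $g\in C^{l-1}$, sequence (4.3) gives
$$D^2g=s(\theta\delta+\lambda_l\alpha_{l-1})(\bar g)=0.$$
So $G$ is a minimal complex.

Let $g+y\in G^l$ be a cocycle, with $l\le j$. By (4.4), $\alpha_l(\bar g)=0$, so $g\in\mathfrak mC^l$. Also $\partial g=-s\lambda_l(y)$. Thus $g$ defines a class $[g]\in Z^l$ with $\theta[g]+\lambda_l(y)=0$.

By (4.3), there is $h\in C^{l-1}$ with $([g],y)=(\delta\bar h,\alpha_{l-1}\bar h)$. After subtracting $Dh$, we may assume that $y=0$ and $[g]=0$. Then
$$g=\partial h'+su\qquad\text{for some }h'\in\mathfrak mC^{l-1},\ u\in N^l.$$
Since $\partial h'=Dh'$, every cocycle is cohomologous to one of the form $su$.

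For $l=0$, this proves $H^0(G)=(s)\cong k$. For $l\ge1$, use (4.3) at index $l-1$ to write $u=\theta[g']+\lambda_{l-1}(y')$, with $g'\in\mathfrak mC^{l-1}$. Then $su=D(g'+y')$.

Hence $H^l(G)=0$ for $1\le l\le j$, and $k$ is a $(j+2)$-th syzygy. ∎

## 5. Proofs of Theorems C, D and E

**Lemma 5.1.** *Let $(Q,\mathfrak p,k)$ be a Gorenstein local ring of dimension $d+1\ge2$ such that $U_Q$ is generated in degree one. Let $f\in\mathfrak p^2$ be a non-zero-divisor. For the socle pair $(Q/f\mathfrak p,\ f)$, the map in (c) is surjective in every degree $i\ne d$. It is surjective in degree $d$ if and only if $Q$ is regular.*

*Proof.* Here $S=Q/(f)$ and $\mathfrak m=\mathfrak p/f\mathfrak p$. Since $\mathbf R\mathrm{Hom}_Q(S,\mathfrak p)\cong\mathfrak m[-1]$, adjunction gives Rees's isomorphism
$$\operatorname{Ext}^i_S(k,\mathfrak m)\cong\operatorname{Ext}_Q^{i+1}(k,\mathfrak p).$$
It is linear over the algebra map $U_S\to U_Q$. That map is surjective, since it is bijective in degree one.

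Because $\operatorname{Ext}^1_Q(k,Q)=0$, the space $\operatorname{Ext}^1_Q(k,\mathfrak p)$ is spanned by $\eta$. So the socle inclusion corresponds to a nonzero multiple of $\eta$. The cokernel of the map in (c), in degree $i$, is therefore
$$\operatorname{Ext}_Q^{i+1}(k,\mathfrak p)/\eta U^i_Q\ \cong\ \ker\bigl(\operatorname{Ext}_Q^{i+1}(k,Q)\to U_Q^{i+1}\bigr).$$
This vanishes for $i\neq d$ because $Q$ is Gorenstein. For $i=d$ it vanishes if $Q$ is regular, by the Koszul resolution. Otherwise it is one-dimensional, by (P3). ∎

**Proof of Theorem C.** The ring (1.2) is $R_q$ for $R=Q/f\mathfrak p$ and $s=f$. By Lemma 5.1, condition (c) holds with $j=\infty$.

*Sufficiency.* For the hypersurface $S=Q/(f)$ we have $I_S=t^d$, and Tate's resolution gives $P_S=(1+t)^d/(1-t)$. Thus $\beta_i=\sum_{a\le i}\binom da$, and
$$\beta_{i+1}=\beta_i+\binom d{i+1}\le(d+1)\beta_i.$$
For $n\ge d+1$, Lemma 4.1 and Proposition 4.2 give a coresolution with the stated ranks.

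*Necessity.* Suppose that $G$ is a minimal coresolution over $R_q$. In Proposition 3.2 we have $M=V\oplus(s)$ and $\mathfrak a=\mathfrak m$. This ideal needs $d+1$ generators, and the embedding dimension is $d+1+n$. Hence $n=b_1\ge d$.

Suppose that $n=d$. Write the entries of $G^0\to G^1$ as $y_i=a_i+v_i$, with $a_i\in\mathfrak m$ and $v_i\in V$. They form a system of parameters. So $f$ and lifts of $a_1,\dots,a_d$ form a regular sequence in $Q$. It follows that $s\notin(a_1,\dots,a_d)R$.

Let $(c_i+w_i)_i$ be a row of the next differential, with $c_i\in\mathfrak m$ and $w_i\in V$. Then
$$0=\sum_i(c_i+w_i)y_i=\sum_ic_ia_i+\Bigl(\sum_iq(w_i,v_i)\Bigr)s.$$
Thus $\sum_iq(w_i,v_i)=0$, which says that $\sum_i(c_i+w_i)v_i=0$. So $(v_1,\dots,v_d)\in G^1$ is a cocycle. By exactness, there is $r\in R_q$ with $v_i=ry_i$ for all $i$.

If $r$ is a unit, the parameters $y_i$ are nilpotent, which is impossible. Otherwise $v_i\in V\cap\mathfrak m=0$ for all $i$. Then $V\subseteq H^0(G)=(s)$, which is also impossible. Hence $n\ge d+1$.

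*The graded case.* Apply the construction after localizing at the irrelevant ideal. Tate's resolution over a quadric hypersurface is linear, so $\partial$ can be given by matrices of linear forms in the $u_a$. The maps $\alpha_l$ are given by linear forms in the $x_i$. Thus $G$ is the localization of a linear graded complex. That complex is a coresolution, since this localization is exact and detects vanishing of graded modules.

To prove Koszulness, we may extend scalars to an algebraic closure. Since $n\ge2$, we can then choose coordinates with $q_{nn}=0$ and $q_{n-1,n}=1$. The defining ideal is generated by
$$u_ax_i,\qquad f-x_{n-1}x_n,\qquad x_ix_j-q_{ij}x_{n-1}x_n.$$
For the lexicographic order $u_0>\dots>u_d>x_1>\dots>x_n$, their leading monomials are the $u_ax_i$, the monomial $\operatorname{in}(f)$, and all $x_ix_j$ other than $x_{n-1}x_n$.

The quotient by these monomials has Hilbert series $H_{k[u]/(f)}+nt+t^2$, which is the Hilbert series of (1.2). So the ideal has a quadratic Gröbner basis, and the ring is Koszul. ∎

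**Proof of Theorem D.** The lower bound is Proposition 3.2(2). The ring (1.2) has dimension $d$ and embedding dimension $d+1+n$, and Theorem C applies to every $n\ge d+1$. ∎

**Proof of Theorem E.** Put $d=r-1$, $Q=k[[u_0,\dots,u_{d+1}]]/(u_0^2)$ and $f=u_1^2$. The algebra $U_Q$ is generated in degree one, since $Q$ is a quadric hypersurface. By Lemma 5.1, condition (c) holds for $j=d-1$ and fails for $j=d$. Apply Theorem A. ∎

## 6. Proof of Theorem B

We first obtain condition (c) from a suitable ideal. The symbol $\ltimes$ denotes a trivial extension.

**Proposition 6.1.** *Let $(T,\mathfrak t,k)$ be a local ring, and let $J\subsetneq\mathfrak t$ be a $\mathfrak t$-primary ideal. Suppose that $J\to\mathfrak t$ is $\operatorname{Ext}_T$-zero and $\operatorname{Tor}^T$-injective. Then $T$ is the quotient, by an ideal of finite length, of a local ring over which $k$ is an infinite syzygy.*

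*Proof.* Let $E$ be the injective hull of $k$ over $T$. Put $\omega=(0:_EJ)$, and let $s$ generate its socle. Set
$$R=T\ltimes\omega,\qquad\mathfrak m=\mathfrak t\oplus\omega,\qquad L=\omega/(s),\qquad S=R/(s)=T\ltimes L.$$
Since $J\ne\mathfrak t$, we have $s\in\mathfrak t\omega\subseteq\mathfrak m^2$. Thus $(R,s)$ is a socle pair.

The kernel $\omega\oplus V$ of $R_q\to T$ has finite length. By Theorem A, it suffices to prove that $k\to\mathfrak m$ is $\operatorname{Ext}_S$-surjective. Note that Lemma 2.1 applies to the retraction $S\to T$.

*The inclusion $J\oplus\omega\to\mathfrak m$ is $\operatorname{Ext}_S$-surjective.* Let $\sigma:R\to E$ be the $T$-linear map $\sigma(t,w)=w$. Consider the $S$-linear maps
$$\mathfrak m\longrightarrow\operatorname{Hom}_T(S,E)\longrightarrow\operatorname{Hom}_T(L,E)\cong\mathfrak t/J.$$
The first sends $a$ to $(r\mapsto\sigma(ar))$, and is well defined because $as=0$. The second is restriction. The isomorphism is Matlis duality, with $t\in\mathfrak t$ corresponding to multiplication by $t$. The composite is the projection $\mathfrak m\to\mathfrak m/(J\oplus\omega)$.

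The middle module is injective over $S$, so the composite induces zero on $\operatorname{Ext}_S^i(k,-)$ for $i>0$. The socle of the middle module consists of maps vanishing on the maximal ideal of $S$, and hence on $L$. So the composite also induces zero for $i=0$. The long exact sequence proves the claim.

*The inclusion $\omega\to\mathfrak m$ is $\operatorname{Ext}_S$-surjective.* The ideal $L$ annihilates $J\oplus\omega$. The composite
$$J\oplus\omega\to\mathfrak m\to\mathfrak m/\omega=\mathfrak t$$
is therefore a map of $T$-modules. It is the inclusion on $J$ and zero on $\omega$, so it is $\operatorname{Ext}_S$-zero by hypothesis and Lemma 2.1. By the previous claim, $\mathfrak m\to\mathfrak m/\omega$ is $\operatorname{Ext}_S$-zero, as required.

*The inclusion $k\to\omega$ is $\operatorname{Ext}_S$-surjective.* By dimension shifting, the Tor hypothesis says that $T/J\to k$ is $\operatorname{Tor}^T$-injective. Its Matlis dual $k\to\omega$ is therefore $\operatorname{Ext}_T$-surjective. Apply Lemma 2.1.

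Composing the last two inclusions gives (c) with $j=\infty$. ∎

### 6.1. Proof of Theorem B(1)

Regular rings are excluded by Proposition 3.2(3).

Let $(T,\mathfrak t)$ be Cohen–Macaulay of dimension $d>0$, and not regular. By prime avoidance, choose a regular sequence $x_1,\dots,x_d$ that is part of a minimal generating set of $\mathfrak t$. Put $J=(x_1,\dots,x_d)$, so that $J\ne\mathfrak t$.

The Koszul complex resolving $T/J$ is a degreewise split subcomplex of the minimal resolution of $k$, by the description in §2. Hence $J\to\mathfrak t$ is $\operatorname{Tor}^T$-injective.

We show by induction on $d$ that $\mathfrak t\to\mathfrak t/J$ is $\operatorname{Ext}_T$-injective. The case $d=0$ is trivial.

By (P3), the inclusion $\mathfrak t\to T$ is $\operatorname{Ext}_T$-surjective. Its composite with $x_1:T\to\mathfrak t$ is multiplication by $x_1$ on $\mathfrak t$, which is $\operatorname{Ext}_T$-zero. Thus $x_1:T\to\mathfrak t$ is $\operatorname{Ext}_T$-zero, and so $\mathfrak t\to\mathfrak t/(x_1)$ is $\operatorname{Ext}_T$-injective.

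The ring $T/(x_1)$ is Cohen–Macaulay and not regular. By induction and Lemma 2.1, $\mathfrak t/(x_1)\to\mathfrak t/J$ is $\operatorname{Ext}_T$-injective. This completes the induction.

It follows that $J\to\mathfrak t$ is $\operatorname{Ext}_T$-zero, and Proposition 6.1 applies. Since $T$ has positive depth, the finite-length kernel it provides is the whole zeroth local cohomology. ∎

### 6.2. Proof of Theorem B(2)

Let $(A,\mathfrak n,k)$ be a local ring containing a field. If $A$ is Artinian, the ring $k$ has the required properties. Otherwise replace $A$ by $A/H^0_{\mathfrak n}(A)$, so that $A$ has positive depth.

Put $\mathfrak c=\mathfrak n^2$. Choose a coefficient field of the Artinian ring $A/\mathfrak c$, and let $T\subseteq A$ be its preimage. Then $A$ is finite over $T$, so $T$ is Noetherian by the Eakin–Nagata theorem. It is local, with maximal ideal $\mathfrak c$ and residue field $k$. Since $T_c=A_c$ for every $c\in\mathfrak c$, the rings $T$ and $A$ have the same punctured spectrum.

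Let $K$ be the minimal resolution of $k$ over $T$, and put $\Omega_i=\partial K_i$ for $i\ge1$. The key observation is that **each $\Omega_i$ is an $A$-module**. Indeed, $\Omega_1=\mathfrak c$. For $i\ge2$, the module $\Omega_i$ is the kernel of the $A$-linear map $\mathfrak cK_{i-1}\to\mathfrak cK_{i-2}$.

**The ideal $J$.** Choose $N\ge2$ so large that:

* $\mathfrak c^{N+1}\to\mathfrak c^N$ is $\operatorname{Tor}^T$-zero;
* $\mathfrak c^N\to\mathfrak c$ is $\operatorname{Ext}_T$-zero;
* the socle of $\operatorname{gr}_{\mathfrak n}A$ vanishes in degree $2N$.

This is possible by Lemma 2.2, and because that socle is finite-dimensional.

Let $g_1,\dots,g_h$ minimally generate $\mathfrak c^N=\mathfrak n^{2N}$ over $A$, and set $J=\sum_iTg_i$. Then
$$AJ=\mathfrak c^N,\qquad\mathfrak cJ=\mathfrak c^{N+1}=\mathfrak n^{2N+2},\qquad J\cap\mathfrak n^{2N+1}=\mathfrak cJ.\tag{6.1}$$
For the last equality, $\sum_it_ig_i\in\mathfrak n^{2N+1}$ with $t_i\in T$ forces $t_i\in T\cap\mathfrak n=\mathfrak c$. Since $J\subseteq\mathfrak c^N$, the inclusion $J\to\mathfrak c$ is $\operatorname{Ext}_T$-zero.

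**The projection $J\to J/\mathfrak cJ$ is $\operatorname{Tor}^T$-injective.** Let $z\in\mathfrak cJK_i=\mathfrak c^{N+1}K_i$ be a cycle. By the choice of $N$, and because $\Omega_{i+1}$ is an $A$-module,
$$z\in\partial(\mathfrak c^NK_{i+1})=JA\,\Omega_{i+1}=J\,\Omega_{i+1}=\partial(JK_{i+1}).$$
Thus $\mathfrak cJ\to J$ is $\operatorname{Tor}^T$-zero, which proves the assertion.

**The projection $J\to J/\mathfrak cJ$ is $\operatorname{Ext}_T$-zero.** In degree zero, $\operatorname{Hom}_T(k,J)=0$ because $\mathfrak c$ contains a non-zero-divisor $c$ of $A$.

In degree $i\ge1$, a cocycle $K_i\to J$ factors through a $T$-linear map $\psi:\Omega_i\to J\subseteq A$. For $a\in A$ and $w\in\Omega_i$, we have
$$c\,\psi(aw)=\psi(caw)=ca\,\psi(w).$$
So $\psi$ is $A$-linear, and its image is an ideal of $A$ contained in $J$.

If $b$ lies in this image, then $\mathfrak nb\subseteq J\cap\mathfrak n^{2N+1}=\mathfrak n^{2N+2}$ by (6.1). The socle condition gives $b\in\mathfrak n^{2N+1}$, and hence $b\in\mathfrak cJ$. So every cocycle takes values in $\mathfrak cJ$.

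**Conclusion.** Put $L=J/\mathfrak cJ$, and define
$$T'=T\ltimes L,\qquad J'=\{(a,\bar a):a\in J\}\subseteq T'.$$
Then $J'$ is an ideal, and $T'/J'\cong T/\mathfrak cJ$ is Artinian and not a field.

The ideal $L$ annihilates the maximal ideal $\mathfrak c\oplus L$ of $T'$. The inclusion of $J'$ in this maximal ideal is therefore identified with the map of $T$-modules
$$J\to\mathfrak c\oplus L,\qquad a\mapsto(a,\bar a).$$
Both components are $\operatorname{Ext}_T$-zero, and the second is $\operatorname{Tor}^T$-injective. By Lemma 2.1, the inclusion is $\operatorname{Ext}_{T'}$-zero and $\operatorname{Tor}^{T'}$-injective.

Proposition 6.1 now gives a local ring over which $k$ is an infinite syzygy and which maps onto $T'$, and hence onto $T$, with kernel of finite length. Its punctured spectrum is that of $T$, and therefore that of $A$. ∎
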